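\documentclass[aps,prc,floatfix,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{$\Upsilon(5S)$ and $\Upsilon(10753)$ in the unquenched quark model at arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent unquenched calculation placed the $\Upsilon(5S)$ at 10896.2 MeV and suggested that the $\Upsilon(10860)$ and $\Upsilon(10753)$ are different states. We show that the bare $5S$ level of that model lies between 10818 and 10883 MeV, below the value 10927.6 MeV that was used, and we separate the two states by an argument that does not need the bare mass. If heavy-quark spin symmetry is broken in the loops only by the meson mass splittings, of size at most $\Delta$, a fully dressed $S$-wave level couples to all other spin structures with strength at most $\sqrt{5/12}\,\Delta\approx32$ MeV. This gives a sharp inequality between the positions and the wave functions of two resonances. It holds to all orders in the pair creation, for any confining potential, damping factor and number of open or closed channels. If the $\Upsilon(10860)$ contains at least half of the dressed $5S$, the $\Upsilon(10753)$ contains less than 10\% of it. We also bound loop-induced $S$--$D$ mixing. The $5S$--$4D$ and $4S$--$3D$ schemes proposed for the $\Upsilon(10753)$ cannot be produced by such loops as two-level mixing, whatever the coupling strength.
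\end{abstract}

\maketitle

\section{Introduction}
Above the open-bottom threshold, every $b\bar b$ level is embedded in several meson-meson continua. These continua move the level, give it a width and mix it with its neighbors. An observed peak therefore need not correspond to one level of the quark model, and one level might feed more than one peak.

The question has become concrete in the vector sector. The $\Upsilon(10753)$, found by Belle \cite{Belle} and confirmed by Belle II \cite{BelleII}, has
\begin{align}
M&=(10753\pm6)~\mathrm{MeV},\\
\Gamma&=(36^{+18}_{-12})~\mathrm{MeV}.
\end{align}
Its neighbors are the $\Upsilon(10580)$, with mass 10579.4 MeV and width 20.5 MeV, and the $\Upsilon(10860)$, with mass 10885.2 MeV and width 37 MeV \cite{PDG}.

Many interpretations have been offered \cite{Dai}, including a hybrid \cite{Tarrus}, a tetraquark \cite{Ali}, a dynamically generated state \cite{Bicudo} and a threshold effect \cite{Ni}. The common $b\bar b$ interpretations rely on strong $S$--$D$ mixing. In Ref.~\cite{LiQ}, the $\Upsilon(10753)$ and $\Upsilon(10860)$ share the $5S$ level through $5S$--$4D$ mixing with an angle of $20^\circ$--$30^\circ$. In Ref.~\cite{LiYS}, the $\Upsilon(10753)$ is the $4S$--$3D$ partner of the $\Upsilon(10580)$ with an angle of about $33^\circ$, and this scheme remains in wide use \cite{Bai,Gao}. Meson loops are the mechanism usually invoked for such angles.

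Chen, Tan, Chen, Liu and Ping \cite{Chen25} studied the $\Upsilon(5S)$ with a damped $^3P_0$ operator \cite{Micu,Chen18}. They added the shifts from twelve $B^{(*)}_{(s)}\bar B^{(*)}_{(s)}$ channels and lowered the mass from 10927.6 to 10896.2 MeV. Since this is far from 10753 MeV, they regarded the two resonances as different states. Ni, Deng, Wu and Zhong \cite{Ni} obtained a $5S$ shift of $-2$ MeV and a loop-induced $5S$--$4D$ angle of about $4^\circ$; see also Ref.~\cite{Lu}. Each of these results refers to one potential, one vertex and one set of channels. Spin-averaged poles have recently been computed in Born-Oppenheimer effective field theory \cite{BOEFT}. To compare them with experiment, one must know how far the meson spin splittings can move a pole.

The known general results do not answer these questions. The loop theorems of Barnes and Swanson \cite{BS} forbid $S$--$D$ mixing when the mesons of a spin multiplet are degenerate; see also Ref.~\cite{CT}. Burns \cite{Burns} included the splitting through a power series, for states below threshold. Voloshin \cite{Voloshin} gave the heavy-spin decomposition of the $1^{--}$ meson pairs and noted that a $D$-wave admixture is of second order in the symmetry breaking. He also stressed that the natural expansion parameter, the splitting divided by the distance to a threshold, is of order one for the $\Upsilon(4S)$ and $\Upsilon(5S)$.

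In this work we derive inequalities that involve no expansion and no distance to a threshold. Their only dimensional inputs are the meson spin splitting and the resonance parameters. The method adapts the residual estimates of Davis and Kahan \cite{DK}. What is new is the optimal spin constant for an arbitrary set of channels, the resulting bounds on resonances and on $S$--$D$ mixing, and their consequences for the $\Upsilon(10753)$. We also correct the bare mass used in Ref.~\cite{Chen25}.

Section II contains the model and the derivations. The bounds are evaluated and compared with earlier work in Sec.~III, and Sec.~IV is a summary.

\section{THEORETICAL FRAMEWORK}
\subsection{Constituent quark model}
For $^3S_1$ bottomonium, the Hamiltonian of Ref.~\cite{Chen25} reads
\begin{align}
H_{2q}={}&2m_b+\frac{p^2}{2\mu}+\frac{16}{3}(a_cr^2+\Delta_c)-\frac{4\alpha_{bb}}{3r}\nonumber\\
&+\frac{2\alpha_{bb}}{9m_b^2r_0^2}\,\frac{e^{-r/r_0}}{r},
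\end{align}
with $\mu=m_b/2$ and $r_0=s_0/\mu$. The parameters are $m_b=4978$ MeV, $a_c=98$ MeV\,fm$^{-2}$, $\Delta_c=-18.1$ MeV, $\alpha_{bb}=0.43$ and $s_0=81$ MeV\,fm, the last being tabulated there under the name $r_0$. In oscillator units the masses are $M=M_0+\omega\mathcal E$, where $\mathcal E$ is an eigenvalue of
\begin{equation}
h=-\frac12\frac{d^2}{dx^2}+\frac{x^2}{2}-\frac{\lambda}{x}+\eta\,\frac{e^{-x/x_0}}{x},
\end{equation}
and
\begin{gather}
M_0=9859.47~\mathrm{MeV},\quad \omega=127.88~\mathrm{MeV},\nonumber\\
\lambda=2.5294,\quad \eta=0.6255,\quad x_0=0.09304 .
\end{gather}
As a check, the Coulomb ground state gives $\langle h\rangle=-\lambda^2/2+3/(2\lambda^2)+4\eta\lambda^3/(2\lambda+1/x_0)^2$. This is 9501 MeV, close to the $\Upsilon(1S)$ mass 9498.8 MeV of Ref.~\cite{Chen25}.

The fifth eigenvalue $\mathcal E_5$ can be enclosed without a basis expansion. We compare $h$ with
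\begin{equation}
h(l,g)=-\frac12\frac{d^2}{dx^2}+\frac{l(l+1)}{2x^2}+\frac{x^2}{2}-\frac{g}{x},
\end{equation}
which has polynomial solutions at special values of $g$ \cite{Taut}. Here $l\ge0$ need not be an integer. Put $a_k=k(k+2l+1)/2$ and
\begin{equation}
u(x)=x^{l+1}e^{-x^2/2}\sum_{k\ge0}\frac{p_k\,(-x)^k}{a_1\cdots a_k}.
\end{equation}
At $\mathcal E=N+l+3/2$, the eigenvalue equation becomes
\begin{equation}\label{rec}
p_{k+1}=g\,p_k-(N+1-k)\,a_k\,p_{k-1},\qquad p_0=1 .
\end{equation}
The series terminates at degree $N$ when $p_{N+1}(g)=0$.

By Eq.~\eqref{rec}, $p_{N+1}$ is the characteristic polynomial of a Jacobi matrix with zero diagonal. Its $N+1$ roots are thus real, simple and symmetric about zero. Each root gives an eigenfunction with at most $N$ nodes. Every level of $h(l,g)$ decreases strictly with $g$, so the roots in increasing order correspond to $0,1,\dots,N$ nodes. For $N=6$, the fifth level therefore equals $15/2+l$ at the smallest positive root, which we call $g_l$. With $y=g^2$, the polynomial $p_7/g$ is
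\begin{subequations}
\begin{align}
l=0:\quad&y^3-126y^2+3699y-20574,\\
l=\tfrac15:\quad&y^3-137.2y^2+4435.96y-27708.912 .
\end{align}
\end{subequations}

The first cubic increases on $[0,7]$ and equals $-512$ at $y=7$. Hence $g_0>\sqrt7>\lambda$, so that $h\ge h(0,g_0)$ and $\mathcal E_5\ge7.5$.

The second cubic is negative at $y=0$ and equals $63.5$ at $y=8.23$. Hence $g_{1/5}-\lambda<0.34$. Using $\eta xe^{-x/x_0}\le\eta x_0/e<0.0215$, we find
\begin{equation}
h-h(\tfrac15,g_{1/5})\le\frac{0.34}{x}-\frac{0.0985}{x^2}\le\frac{0.34^2}{0.394}<0.3 .
\end{equation}
The min-max principle gives $\mathcal E_5<7.7+0.3=8$. Together,
\begin{equation}\label{bare}
10818~\mathrm{MeV}<M_{\rm bare}(5S)<10883~\mathrm{MeV}.
\end{equation}
The rest of this section does not depend on this particular potential.

\subsection{The transition operator}
The unquenched Hamiltonian is $H=H_{2q}+H_{4q}+T+T^\dagger$. We take it to be self-adjoint, bounded below and invariant under time reversal. The pair-creation operator has the form
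\begin{equation}
T=\gamma\int d\mathbf r_3\,d\mathbf r_4\,F\,[Y_1(\hat{\mathbf r})\chi^{34}_1]_0\,\phi_0^{34}\omega_0^{34}\,b_3^\dagger(\mathbf r_3)d_4^\dagger(\mathbf r_4).
\end{equation}
Here $\mathbf r=\mathbf r_3-\mathbf r_4$, and $\chi^{34}$, $\phi^{34}$, $\omega^{34}$ are the spin, flavor and color wave functions of the light pair. In Refs.~\cite{Chen18,Chen25}, $F\propto re^{-r^2/4f^2}e^{-R_{AV}^2/R_0^2}$, where $R_{AV}$ is the distance between the pair and the source. We leave the strength $\gamma$ and the scalar function $F$ arbitrary.

Let $\mathbf s_1$ and $\mathbf s_2$ be the spins of the heavy quark and antiquark, and define
\begin{equation}
\boldsymbol\ell=\mathbf J-\mathbf s_1-\mathbf s_2 .
\end{equation}
For $J^{PC}=1^{--}$ one has $\ell=0,1,2$, with projectors $\Pi_0,\Pi_1,\Pi_2$. The $^3S_1$ states have $\ell=0$ and the $^3D_1$ states have $\ell=2$. The $\ell=1$ sector contains only meson pairs. Since $T$ is a scalar and does not act on the heavy spins, it conserves $\ell$.

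Heavy-light mesons form doublets \cite{IW}, each with a light angular momentum $j$ and a mass splitting $\delta=m_{j+1/2}-m_{j-1/2}$. The four-quark space may contain any number of pairs of complete doublets. We make two assumptions.

(i) The two members of a doublet have the same spatial wave function and kinetic mass, and the remaining interactions conserve $\ell$. Then
\begin{equation}\label{split}
H=H_s+V,\qquad [H_s,\Pi_\ell]=0,
\end{equation}
where $V$ vanishes on $b\bar b$ states and acts on a pair of doublets as
\begin{equation}\label{V}
V=\mathbf s_1\cdot\mathbf B_1+\mathbf s_2\cdot\mathbf B_2,\qquad
\mathbf B_i=\frac{\delta_i\,\mathbf j_i}{j_i+1/2}.
\end{equation}
The operator $H_s$ contains $T$, the spin-averaged thresholds, the $b\bar b$ central, spin-spin and spin-orbit forces, and any interaction between the light quarks, such as pion exchange. The operator $V$ restores the physical thresholds.

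(ii) Each doublet either has $j=1/2$ and $0\le\delta\le\Delta$, or has $|\delta|\le2\Delta/3$.

The measured splittings are about 45 MeV for $B^{(*)}$, 49 MeV for $B_s^{(*)}$, and below 20 MeV for the $j=3/2$ doublets \cite{PDG,CMS}. We therefore use $\Delta=50$ MeV. Corrections to assumption (i) are included in Sec.~\ref{corr}.

Each $\mathbf B_i$ is a vector under $\boldsymbol\ell$, so the Wigner-Eckart theorem gives
\begin{equation}\label{sel}
\Pi_0V\Pi_0=0,\qquad \Pi_2V\Pi_0=0 .
\end{equation}
A normalized state $\varphi$ with $\ell=0$ is the product of a heavy-spin triplet and a scalar. In this state $\langle B_i^aB_k^b\rangle=\delta^{ab}\langle\mathbf B_i\cdot\mathbf B_k\rangle/3$. With $\mathbf s_i^2=3/4$ and $\mathbf s_1\cdot\mathbf s_2=1/4$, we obtain
\begin{equation}\label{var}
\|V\varphi\|^2=\Big\langle\frac{\mathbf B_1^2+\mathbf B_2^2}{4}+\frac{\mathbf B_1\cdot\mathbf B_2}{6}\Big\rangle .
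\end{equation}
For two doublets of the first kind in (ii), $\mathbf j_1\cdot\mathbf j_2\le1/4$. The operator in Eq.~\eqref{var} is then at most $(3/8+1/24)\Delta^2=5\Delta^2/12$. A doublet of the second kind has $\mathbf B_i^2\le4\Delta^2/9$. For a pair containing one, the operator is at most
\begin{equation}
\Big[\frac14\Big(\frac34+\frac49\Big)+\frac16\cdot\frac{\sqrt3}{2}\cdot\frac23\Big]\Delta^2<\frac5{12}\Delta^2 .
\end{equation}
Since $V$ does not connect different pairs of doublets, adding channels does not increase the bound. Thus
\begin{equation}\label{sigma}
\|V\varphi\|\le\sigma\sqrt{\bar X},\qquad \sigma=\sqrt{\frac5{12}}\,\Delta ,
\end{equation}
where $\bar X\le1$ is the four-quark fraction of $\varphi$.

We need two more norms. On a pair of doublets, the eigenvalues of $V$ lie in an interval of length $|\delta_1|+|\delta_2|\le2\Delta$. Subtracting the midpoint does not change the blocks that are off diagonal in $\ell$. Therefore
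\begin{equation}\label{off}
\|\Pi_1V(\Pi_0-\Pi_2)\|\le\Delta,\quad
\sigma_D\equiv\|\Pi_2V\Pi_1\|\le\Delta .
\end{equation}

If only ground-state doublets are kept, as in Ref.~\cite{Chen25}, then $V=\delta\,(n_V-3/2)$, where $n_V$ counts the vector mesons. For each flavor there is one $P$-wave spin structure with $\ell=2$. It has $n_V=0,1,2$ with probabilities $5/12$, $5/12$, $2/12$, by Eq.~(4) of Ref.~\cite{Voloshin}. The variance of $n_V$ is thus $13/12-9/16=25/48$. The $F$ wave has $n_V=2$ and no variance. For these channels
\begin{equation}\label{sigmaD}
\sigma_D\le\frac{5}{\sqrt{48}}\,\Delta .
\end{equation}

\subsection{Dressed states and resonances}
Let $H_0=\Pi_0H\Pi_0$, restricted to $\ell=0$. By Eq.~\eqref{sel}, this is the unquenched model with spin-averaged thresholds. It contains all the $nS$ levels and treats $T$ to all orders. For the channels of Ref.~\cite{Chen25}, it has just one nonstrange and one strange continuum. We call its bound states and resonances \emph{dressed $S$ states}.

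Resonances are defined as usual by exterior complex scaling of the distance between the mesons \cite{Simon,Moiseyev}. A pole $z=M-i\Gamma/2$ then has a square-integrable eigenvector. The scaling leaves $V$, $\Pi_\ell$ and the $b\bar b$ sector unchanged, so the estimates above still hold. In a real basis, the scaled Hamiltonian is symmetric under the bilinear product $(\varphi|\psi)=\langle\varphi^*|\psi\rangle$.

Consider
\begin{equation}
H_0\varphi=\bar z\varphi,\qquad H\psi=z\psi,\qquad\|\varphi\|=\|\psi\|=1 .
\end{equation}
We define the weight of the dressed state in $\psi$, and the $\ell=1$ fraction of $\psi$, by
\begin{equation}\label{w}
w=|(\varphi|\psi)|^2,\qquad Y=\|\Pi_1\psi\|^2\le1-w .
\end{equation}
The four-quark fraction of $\psi$ is denoted by $X$. For bound states these are the ordinary probabilities. For resonances they depend on the scaling contour, and the inequalities below hold for every contour that exposes the poles.\footnote{With the normalization $(\psi|\psi)=(\varphi|\varphi)=1$ one obtains instead a complex, contour-independent weight. In terms of our unit vectors its modulus is $w/|(\varphi|\varphi)(\psi|\psi)|$. Equations~\eqref{real} and \eqref{time} involve no such convention.}

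Equations~\eqref{split} and \eqref{sel} give $H\varphi=\bar z\varphi+V\varphi$, where $V\varphi$ lies entirely in the $\ell=1$ sector. The symmetry of $H$ then implies
\begin{equation}
(z-\bar z)(\varphi|\psi)=(V\varphi|\Pi_1\psi).
\end{equation}
By the Cauchy-Schwarz inequality and Eq.~\eqref{sigma},
\begin{equation}\label{one}
|z-\bar z|\sqrt w\le\sigma\sqrt{\bar XY}.
\end{equation}
Since $Y\le1-w$, it follows that
\begin{equation}\label{lor}
w\le\frac{\sigma^2\bar X}{\sigma^2\bar X+|z-\bar z|^2}.
\end{equation}

Now let two poles $z_1$ and $z_2$ contain the same dressed state with weights $w_1$ and $w_2$. Put $d=|z_1-z_2|$. The triangle inequality eliminates the unknown $\bar z$ from Eq.~\eqref{one}, and we arrive at the main result,
\begin{equation}\label{main}
\sqrt{\frac{1-w_1}{w_1}}+\sqrt{\frac{1-w_2}{w_2}}\ \ge\ \frac{d}{\sigma\sqrt{\bar X}}\ \ge\ \sqrt{\frac{12}{5}}\,\frac{d}{\Delta}.
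\end{equation}
The last expression contains no bare mass, coupling constant or form factor.

The constant is optimal under assumptions (i) and (ii). To see this, take $T=0$ and let $\varphi$ be an $\ell=0$ bound state of two ground-state doublets with $\delta=\Delta$. Their light spins form a triplet, so $v=V\varphi/\sigma$ is a unit vector. Choose $H_s$ so that $v$ is an eigenvector of $\Pi_1H\Pi_1$, and send the $\ell=2$ energies to infinity. Then $\varphi$ and $v$ form a two-level system with off-diagonal element $\sigma$. Its eigenvalues lie on opposite sides of $\bar z$ and obey $|z-\bar z|\sqrt w=\sigma\sqrt{1-w}$. This gives equality throughout Eq.~\eqref{main}.

There is also a version on the real energy axis, which assumes no poles and uses no scaling. It follows the $\tan\theta$ theorem of Ref.~\cite{DK}. Let $P$ project onto the spectrum of $H$ in $(-\infty,E]$. Let $\bar P$ project onto the spectrum of $H_0$ in $[E+G,\Lambda]$, with $G>0$. Suppose that $\tau=\|P\bar P\|>0$.

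Choose unit vectors $v_n=\bar Pv_n$ with $\tau_n=\|Pv_n\|\to\tau$, and put $u_n=Pv_n/\tau_n$. We have $\|\bar Pu_n\|\le\tau$ and $\langle v_n|u_n\rangle=\tau_n$. Hence $\bar Pu_n-\tau v_n\to0$ and $\|\Pi_1u_n\|^2\le1-\tau_n^2$. Evaluating the real number $\langle u_n|H|v_n\rangle$ in two ways gives
\begin{subequations}
\begin{align}
\langle u_n|H|v_n\rangle&=\tau_n\langle u_n|H|u_n\rangle\le\tau_nE,\\
\langle u_n|H|v_n\rangle&=\langle\bar Pu_n|H_0v_n\rangle+\langle\Pi_1u_n|Vv_n\rangle\nonumber\\
&\ge\tau(E+G)-\sigma\sqrt{1-\tau^2}-o(1).
\end{align}
\end{subequations}
Therefore $\tau G\le\sigma\sqrt{1-\tau^2}$, that is,
\begin{equation}\label{real}
\|P\bar P\|^2\le\frac{\sigma^2}{\sigma^2+G^2}.
\end{equation}
The bound does not depend on $\Lambda$, which can be sent to infinity.

\subsection{$S$--$D$ mixing}
A mixing angle $\theta$ can be understood in three ways, and we bound each of them.

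First, the dressed states may mix. Allowing for an additional $\ell=1$ component, this means $w_1=(1-Y_1)\cos^2\theta$ and $w_2=(1-Y_2)\sin^2\theta$. With $Y_m=\max(Y_1,Y_2)$, Eq.~\eqref{one} gives
\begin{equation}\label{dressed}
\sqrt{\frac{Y_m}{1-Y_m}}\,\Big(\frac1{\cos\theta}+\frac1{\sin\theta}\Big)\ge\frac d\sigma .
\end{equation}

Second, only the $b\bar b$ cores may mix, while the meson clouds are arbitrary. Let $S$ and $D$ be real normalized $b\bar b$ wave functions. Up to phases, the cores of $\psi_1$ and $\psi_2$ are then
\begin{subequations}
\begin{align}
&\sqrt{1-X_1}\,(S\cos\theta-D\sin\theta),\\
&\sqrt{1-X_2}\,(S\sin\theta+D\cos\theta).
\end{align}
\end{subequations}
Put $Q=\Pi_0-\Pi_2$. Equation~\eqref{sel} gives $[H,Q]=\Pi_1VQ-QV\Pi_1$, and so
\begin{equation}\label{comm}
(z_1-z_2)(\psi_1|Q\psi_2)=(\psi_1|(\Pi_1VQ-QV\Pi_1)\psi_2).
\end{equation}
Let $\xi_k=\sqrt{Y_k}$ and $\zeta_k=\sqrt{X_k-Y_k}$ be the norms of the $\ell=1$ and $\ell\ne1$ parts of the clouds. Since $V$ acts only on the clouds, Eq.~\eqref{off} bounds the right side of Eq.~\eqref{comm} by $\Delta(\xi_1\zeta_2+\zeta_1\xi_2)$. The clouds contribute at most $\zeta_1\zeta_2$ to $(\psi_1|Q\psi_2)$. The contribution of the cores therefore satisfies
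\begin{equation}
\sqrt{(1-X_1)(1-X_2)}\,|\sin2\theta|\le\zeta_1\zeta_2+\frac\Delta d(\xi_1\zeta_2+\zeta_1\xi_2).
\end{equation}
The right side is a bilinear form in the vectors $(\zeta_k,\xi_k)$, whose lengths are $\sqrt{X_k}$. Using the largest eigenvalue of its $2\times2$ matrix, we find
\begin{equation}\label{core}
|\sin2\theta|\le\frac{1+\sqrt{1+4\Delta^2/d^2}}{2}\sqrt{\frac{X_1X_2}{(1-X_1)(1-X_2)}} .
\end{equation}

Third, mixing can be defined by the oscillation between $S$ and $D$ in real time. Let $\Psi(t)=e^{-iHt}\Psi(0)$, where $\Psi(0)$ is any normalized $\ell=0$ state. The component $(1-\Pi_0)\Psi$ starts from zero and obeys a Schr\"odinger equation with source $V\Pi_0\Psi$. The homogeneous evolution is unitary, so the norm of this component is at most $\sigma t$. Likewise, $\Pi_2\Psi$ has the source $\Pi_2V\Pi_1\Psi$, whose norm is at most $\sigma_D\sigma t$. Integrating once more,
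\begin{equation}\label{time}
\|\Pi_2e^{-iHt}\Pi_0\|\le\tfrac12\sigma\sigma_Dt^2 .
\end{equation}
For ground-state doublets, the right side is at most $(5\sqrt5/48)(\Delta t)^2$. At $\Delta=0$, Eq.~\eqref{time} reduces to the absence of mixing found in Ref.~\cite{BS}.

A two-level scheme predicts the $S\to D$ amplitude $A(t)=\sin\theta\cos\theta\,(e^{-iz_2t}-e^{-iz_1t})$. After half an oscillation, at $t_*=\pi/|M_1-M_2|$, the two terms add and
\begin{equation}\label{need}
|A(t_*)|\ge|\sin2\theta|\,e^{-(\Gamma_1+\Gamma_2)t_*/4}.
\end{equation}
If this exceeds the bound \eqref{time}, no Hamiltonian satisfying (i) and (ii) reproduces the scheme.

\subsection{Other spin-breaking terms}\label{corr}
Assumption (i) omits the $b\bar b$ tensor force and the differences between the $B$ and $B^*$ wave functions and kinetic masses. These effects are suppressed by powers of $1/m_b$, although the wave-function term is proportional to $\gamma$. Let them add to $H$ a term whose norm on the retained states is at most $\epsilon$.

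We keep the definition $H_0=\Pi_0H\Pi_0$. The residual $(H-\bar z)\varphi$ is then still orthogonal to the $\ell=0$ sector, and its norm is at most
\begin{equation}
\sigma_{\rm eff}=\sigma\sqrt{\bar X}+\epsilon .
\end{equation}
The same proofs give Eq.~\eqref{lor} and the first inequality of Eq.~\eqref{main} with $\sigma_{\rm eff}$ in place of $\sigma\sqrt{\bar X}$. Equation~\eqref{real} holds with $\sigma+\epsilon$ in place of $\sigma$. The right side of Eq.~\eqref{time} becomes $\epsilon t+(\sigma+\epsilon)(\sigma_D+\epsilon)t^2/2$.

\section{Numerical Results}
All numbers below come from inserting published parameters into the formulas of Sec.~II. Measured masses and widths are used as pole positions, and $\epsilon=0$ unless stated otherwise.

We begin with the bare mass. The value 10927.6 MeV of Ref.~\cite{Chen25} exceeds the upper limit in Eq.~\eqref{bare} by more than 44 MeV. It is a variational value, so an incomplete Gaussian basis is the likely cause.

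The level can be located more closely by an estimate. For $l=0$, Eq.~\eqref{rec} gives $\mathcal E_5=7.5$ at $g=2.692$ ($N=6$) and $\mathcal E_5=8.5$ at $g=1.362$ ($N=7$). Linear interpolation to $g=\lambda$ gives 10834 MeV, before the small positive hyperfine term.

If the shift of $-31.4$ MeV were kept, Eq.~\eqref{bare} would put the unquenched mass between 10786 and 10852 MeV. This interval is centered midway between the two resonances. The mass comparison of Ref.~\cite{Chen25} therefore does not decide between them.

Equation~\eqref{main} is not affected by this problem. For the $\Upsilon(10860)$ and $\Upsilon(10753)$ we have $d\ge132$ MeV and $\sigma=32.3$ MeV, so $d/\sigma>4.08$. The resulting limits are listed in Table~\ref{tab1}.

\begin{table}[t]
\caption{\label{tab1}Upper limits on the weights of one dressed $S$ state in the $\Upsilon(10860)$ ($w_1$) and the $\Upsilon(10753)$ ($w_2$). Energies are in MeV. The third row uses the $B^*$--$B$ splitting of Ref.~\cite{Chen25}. The value of $\epsilon$ in the last row is illustrative.}
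\begin{ruledtabular}
\begin{tabular}{cccccc}
$\Delta$&$\bar X\le$&$\epsilon$&$\sigma_{\rm eff}$&$w_2$ if $w_1\ge\frac12$&$\min(w_1,w_2)$\\
\hline
50&1&0&32.3&9.5\%&19.3\%\\
50&1/4&0&16.1&2.0\%&5.7\%\\
55.6&1&0&35.9&12.3\%&22.9\%\\
50&1&15&47.3&23.8\%&34.0\%
\end{tabular}
\end{ruledtabular}
\end{table}

If the $\Upsilon(10860)$ is mainly the dressed $5S$, the $\Upsilon(10753)$ contains at most 9.5\% of that state. With no assumption about either peak, they cannot both contain 20\% of it. Lowering $d$ by 12 MeV, about twice its error, changes the first limit to 12\%.

The real-axis bound leads to the same conclusion. Take $E=10771$ MeV, the upper half-maximum point of the $\Upsilon(10753)$, and $E+G=10866$ MeV, the lower half-maximum point of the $\Upsilon(10860)$. By Eq.~\eqref{real}, any wave packet of $H_0$ with energies above 10866 MeV has a probability below 11\% of being found under 10771 MeV in the full model.

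Equation~\eqref{lor} also gives an error bound for spin-averaged masses. A resonance with $w\ge1/2$ lies within $32.3\sqrt{\bar X}$ MeV of its spin-averaged pole. This covers the combined effect of all threshold splittings and of all the $D$-wave mixing they induce.

As an example, Ref.~\cite{BOEFT} tentatively associates the $\Upsilon(10753)$ with the multiplet labeled $5S$ there, whose spin-averaged pole is about 81 MeV lower. Adding the splittings \eqref{V} can place at most 14\% of that state in a pole at 10753 MeV. If the assignment is correct, most of the difference must have another origin.

\begin{table}[t]
\caption{\label{tab2}Requirements of the proposed mixing schemes. The lower limits on $Y_m$ and $X_m=\max(X_1,X_2)$ follow from Eqs.~\eqref{dressed} and \eqref{core} for any set of channels. The last two columns compare Eq.~\eqref{need} with Eq.~\eqref{time} for the ground-state doublets. The separation $d$ is in MeV.}
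\begin{ruledtabular}
\begin{tabular}{ccccccc}
&&&&&\multicolumn{2}{c}{$|A(t_*)|$}\\
Scheme&$d$&$\theta$&$Y_m\ge$&$X_m\ge$&needed&allowed\\
\hline
$5S$--$4D$ \cite{LiQ}&132&$20^\circ$&51\%&36\%&0.41&0.33\\
$5S$--$4D$ \cite{LiQ}&132&$30^\circ$&62\%&43\%&0.56&0.33\\
$4S$--$3D$ \cite{LiYS}&173&$33^\circ$&75\%&45\%&0.70&0.20
\end{tabular}
\end{ruledtabular}
\end{table}

The mixing schemes are examined in Table~\ref{tab2}. If the dressed states mix with the proposed angles, more than half of one resonance must lie in the $\ell=1$ sector, which contains neither the $S$ nor the $D$ state. If only the cores mix, one resonance must have a four-quark fraction of at least 36\%--45\%. Conversely, Eq.~\eqref{core} limits the angle in either scheme to $12^\circ$ when both four-quark fractions are below 25\%, and to $4^\circ$ when both are below 10\%. In real time, the $4S$--$3D$ scheme needs a conversion probability of about 50\%, while the $B^{(*)}_{(s)}\bar B^{(*)}_{(s)}$ loops supply less than 4\% at any $\gamma$.

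Two-level mixing with these angles would thus need a direct $S$--$D$ matrix element of about $(d/2)\sin2\theta=42$--$79$ MeV, arising outside assumption (i). The small $5S$--$4D$ angle found in Ref.~\cite{Ni} is in line with our bounds. The sizable $4S$--$3D$ mixing found there concerns a $3D$ state about 100 MeV below the $\Upsilon(10753)$. For so small a separation $d$, the bounds are much weaker.

These results have a definite scope. We have not computed the spin-averaged pole $\bar z$, which does depend on $\gamma$, $F$ and the potential. We therefore give no replacement for the value 10896.2 MeV, and Eq.~\eqref{main} does not say which of the two peaks is the $5S$. The bounds also allow the $\Upsilon(10753)$ to be an additional pole of $H_0$, a threshold structure, or a state dominated by $\ell=1$ or $\ell=2$.

\section{Summary}
We have examined whether coupled channels can make the $\Upsilon(10753)$ and $\Upsilon(10860)$ out of one dressed $5S$ level. The bare $5S$ mass in the model of Ref.~\cite{Chen25} lies between 10818 and 10883 MeV, so the agreement with experiment reported there is not established.

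The two states can nevertheless be separated. When the loops break heavy-quark spin symmetry only through the meson masses, a dressed $S$ state couples to the other spin sectors with strength at most $\sqrt{5/12}\,\Delta$. The resulting inequality \eqref{main} is sharp and holds for any pair-creation strength, form factor and number of channels. If either resonance contains half of the dressed $5S$, the other contains less than a tenth of it.

The same method extends the loop theorem on $S$--$D$ mixing to physical thresholds and to states above them. Under the same assumptions, loops cannot produce the $5S$--$4D$ or $4S$--$3D$ scheme for the $\Upsilon(10753)$ as two-level mixing. Angles of the proposed size require either large meson-pair components or a strong additional source of spin-symmetry breaking.

\end{document}
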